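\documentclass{amsart}
\usepackage{amsmath,amssymb,array,longtable}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fs}{\mathbf{F}^{\mathrm{sep}}}
\newcommand{\Gal}{\mathcal{G}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Gam}{\overline{\Gamma}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\Di}{\mathfrak{D}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{F}_3)}
\newcommand{\PSU}{\mathrm{PSU}_4(\mathbb{F}_2)}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\yes}{\omega\in\mathbf{F}}
\newcommand{\no}{\omega\notin\mathbf{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
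\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Automorphism groups of cubic surfaces]{Automorphism groups of smooth cubic surfaces over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every field we determine all subgroups of the Weyl group $W(\mathrm{E}_6)$ that are full automorphism groups of smooth cubic surfaces over this field. Each group occurs under an explicit condition on the roots of unity and the Galois extensions of the field. There are exceptions over the fields with $2$, $3$, $4$, $7$, $9$ and $13$ elements, and we find all of them.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth cubic surface over a field $\F$ of characteristic $p\geqslant0$. Its automorphisms permute the $27$ lines, so $\Aut(S)$ is a subgroup of the Weyl group $W=W(\mathrm{E}_6)$, defined up to conjugation. Three very symmetric surfaces play a special role: the \emph{Fermat surface} $x^3+y^3+z^3+t^3=0$, the \emph{Clebsch surface}, cut out in $\PP^4$ by the first and third elementary symmetric polynomials, and the surface
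\begin{equation}\label{eq8}
t^3+tz^2-xy^2+x^2z=0.
\end{equation}

We first recall what happens over an algebraically closed field. Below $C_n$ is a cyclic group, $\He$ is the Heisenberg group of order $27$, and $\zeta_n$ is a primitive $n$th root of unity, with $\omega=\zeta_3$ and $\ii=\zeta_4$.

\begin{theorem}[{\cite{Ho} and \cite{DD}, Theorem~1.1}]\label{tclosed}
Over an algebraically closed field the automorphism groups of smooth cubic surfaces are the following.

{\rm(i)} For $p\neq2$: the groups $1$, $C_2$, $C_2^2$, $C_4$, $\Sy_3$, $\Di_6$, $\Sy_4$, $\He\rtimes C_2$; the group $\Sy_5$ if $p\ne5$; the groups $C_8$, $\He\rtimes C_4$, $C_3^3\rtimes\Sy_4$ if $p\neq3$; the group $\He\rtimes C_8$ if $p=3$.

{\rm(ii)} For $p=2$: the groups $1$, $C_2$, $\Sy_3$, $C_2^4$, $\He\rtimes C_2$, $C_2^3\rtimes\Sy_4$, $\PSU$.
\end{theorem}

Over an arbitrary field the group of largest order was found by Vikulova.

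\begin{theorem}[{\cite{Vi}, Theorem~3}]\label{tvik}
The largest automorphism group of a smooth cubic surface over $\F$ is

{\rm(i)} for $p=2$, the group $\PSU$ if $\yes$, and $\Sy_6$ otherwise;

{\rm(ii)} for $p=3$, the group $\He\rtimes C_8$ if $\ii\in\F$, and $\Sy_5$ otherwise;

{\rm(iii)} for $p=5$, the group $C_3^3\rtimes\Sy_4$ if $\yes$, and $\Sy_3\wr C_2$ otherwise;

{\rm(iv)} for other $p$, the group $C_3^3\rtimes\Sy_4$ if $\yes$, and $\Sy_5$ otherwise.

\noindent The surface with this group is unique up to isomorphism.
\end{theorem}

In characteristic zero, Smith~\cite{Sm} determined which subgroups of $W$ \emph{act} on some smooth cubic surface over $\F$. Real cubic surfaces were studied in~\cite{Ya}, and forms of Fermat hypersurfaces over $\mathbb{R}$ and finite fields in~\cite{LV}. Over $\FF_2$ one can enumerate all cubic surfaces; see \cite{Di} and~\cite{AKPW}.

In this paper we find, for every field, all the groups that are \emph{equal} to $\Aut(S)$ for some~$S$. Unlike the largest group, the answer depends on the Galois extensions of~$\F$. We use the following abbreviations.
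\begin{itemize}
\item $[\Gamma_1,\dots,\Gamma_k]$ means that $\F$ has a Galois extension whose group is isomorphic to at least one of the $\Gamma_i$.
\item $[\Gamma\,|\,\Gamma']$ means that $\no$ and there is a Galois extension $\mathbf{L}/\F$ with group $\Gamma$ such that $\omega\in\mathbf{L}$ and $\mathrm{Gal}(\mathbf{L}/\F(\omega))\simeq\Gamma'$.
\item Both $\yes$ and $\no$ include the requirement $p\neq3$, and $\zeta_n\in\F$ includes $p\nmid n$. The sign $(*)$ means that $\yes$ or $p=3$.
\end{itemize}

\begin{theorem}\label{tmain}
Let $\F$ be any field. A subgroup of $W$ is the automorphism group of a smooth cubic surface over $\F$ if and only if it is conjugate to a group in Tables~\ref{tab1}--\ref{tab3} whose condition holds for~$\F$.
\end{theorem}

For fixed $p$ each row stands for one conjugacy class of subgroups, which is described in the proof. The captions and the remarks in parentheses distinguish isomorphic groups. The names $2A,2B,\dots$ of the conjugacy classes of $W$ are recalled in \S\,\ref{sprel}.

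{\small
\renewcommand{\arraystretch}{1.15}
\begin{longtable}{|r|>{\raggedright\arraybackslash}p{4.6cm}|>{\raggedright\arraybackslash}p{6.2cm}|}
\caption{Groups containing an element of class $3C$}\label{tab1}\\
\hline & Group & Condition\\ \hline
1&$C_3^3\rtimes\Sy_4$&$p\ne2$, $\yes$\\
2&$C_3^3\rtimes\Sy_3$&$p\ne2$, $\yes$, $[C_3]$\\
3&$C_3^3\rtimes C_2^2$&$\yes$, $[C_3]$\\
4&$C_3^3\rtimes C_2$&$\yes$, $[C_3]$\\
5&$C_3^3$&$\yes$, $[C_3^2]$\\ \hline
6&$\Sy_3\wr C_2$&$p\neq2$, $\no$\\
7&$\Sy_3\times\Sy_3$&$[\Sy_3\,|\,C_3]$\\
8&$C_3\times\Sy_3$ (centre $3C$, with $2B$)&$\no$, $[C_3]$\\
9&$C_3\times\Sy_3$ (centre $3D$)&$\no$, $[C_3]$\\
10&$C_3^2$ (without $3A$)&$[C_3\times C_6\,|\,C_3^2]$ or $[C_3\times\Sy_3\,|\,C_3^2]$\\ \hline
11&$C_6\times\Sy_3$&$\yes$, and $[C_2]$ if $p\ne2$, $[C_6]$ if $p=2$\\
12&$C_6\times C_3$&$\yes$, $[C_6]$\\
13&$C_3\times\Sy_3$ (centre $3C$, with $2A$)&$\yes$, $[\Sy_3]$\\
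14&$C_3^2$ (with $3A$)&$\yes$, $[C_3\times\Sy_3]$\\ \hline
15&$C_3\rtimes\Di_4$&$p\ne2$, $\yes$, $[C_2]$\\
16&$C_3\rtimes C_4$&$p\ne2$, $[C_4\,|\,C_2]$\\
17&$\Di_6$&$p\neq2$, $\no$, $[C_2^2]$\\
18&$C_6\times C_2$&$\yes$, and $[C_2^2,C_6]$ if $p\ne2$, $[C_6]$ if $p=2$\\
19&$C_6$ (class $6F$)&$[C_{12}\,|\,C_6]$; or $[C_6\times C_2\,|\,C_6]$;\newline or $p\ne2$, $[\Di_4\,|\,C_2^2]$\\
20&$\Sy_3$&$\yes$, $[\Sy_3]$; or $[\Di_6\,|\,\Sy_3]$\\
21&$C_6$ (class $6C$)&$\yes$, $[\Sy_3]$\\
22&$C_3$&$\yes$, $[C_3\times\Sy_3,\ C_3^2\rtimes C_2,\ \Sy_3\times\Sy_3]$;\newline or $[C_6\times\Sy_3\,|\,C_3\times\Sy_3]$;\newline or $[\Sy_3\times\Sy_3\,|\,C_3^2\rtimes C_2]$;\newline or $[C_3^2\rtimes C_4\,|\,C_3^2\rtimes C_2]$;\newline or $[\Sy_3\wr C_2\,|\,\Sy_3\times\Sy_3]$\\ \hline
23&$\PSU$&$p=2$, $\yes$\\
24&$\Sy_6$&$p=2$, $\no$\\
25&$\He\rtimes\SL$&$p=2$, $\yes$, $[C_3]$\\
26&$C_3\times\SL$&$p=2$, $\yes$, $[C_6]$\\
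27&$(\SL\circ\SL)\rtimes C_2$&$p=2$, $\yes$, $[C_2]$\\
28&$\Al_4\rtimes\Di_4$&$p=2$, $\yes$, $[C_2]$\\
29&$\Al_4\rtimes C_4$&$p=2$, $\no$\\
30&$C_2\times\Sy_4$&$p=2$, $\no$, $[C_2^2]$\\
31&$C_2^2\times\Al_4$&$p=2$, $\yes$, $[C_2^2]$\\
32&$C_2\times\Al_4$&$p=2$, $\no$, $[C_2^2]$\\ \hline
\end{longtable}

\begin{longtable}{|r|>{\raggedright\arraybackslash}p{4.6cm}|>{\raggedright\arraybackslash}p{6.2cm}|}
\caption{Groups without $3C$ which contain $3A$, $5A$ or $8A$}\label{tab2}\\
\hline & Group & Condition\\ \hline
33&$\Sy_5$&$p\neq2,5$\\
34&$C_5$&$p\ne5$, $[C_5]$\\
35&$C_9$&$\yes$, $[C_3]$\\
36&$C_8$&$\zeta_8\in\F$, and also $[C_2]$ if $p=3$\\
37&$C_3\rtimes C_8$&$p=3$, $\ii\in\F$, $[C_2]$\\
38&$\He\rtimes C_8$&$p=3$, $\ii\in\F$\\
39&$\He\rtimes C_4$&$\zeta_{12}\in\F$; or $p=3$, $\ii\in\F$, $[C_3]$\\
40&$C_{12}$&$\zeta_{12}\in\F$, $[C_2]$; or $p=3$, $\ii\in\F$, $[C_6]$;\newline or $p=2$, $\yes$, $[C_6]$\\
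41&$C_4\circ\SL$&$p=2$, $\yes$, $[C_2]$\\
42&$\SL$&$p=2$, $\yes$, $[C_2^2,\Al_4]$\\ \hline
43&$\He\rtimes C_2$&$(*)$, $\F\neq\FF_3,\FF_4,\FF_7,\FF_9,\FF_{13}$\\
44&$C_3\times\Sy_3$&$(*)$, $[C_3]$\\
45&$C_6$&$(*)$, $[C_2,\SL]$\\
46&$C_3^2$&$(*)$, $[C_3]$, $\F\ne\FF_3,\FF_4$\\
47&$C_3$&$(*)$, $[C_3,\ \Sy_3,\ C_3^2\rtimes C_4,\ C_3^2\rtimes Q_8]$\\ \hline
\end{longtable}

\begin{longtable}{|r|>{\raggedright\arraybackslash}p{4.6cm}|>{\raggedright\arraybackslash}p{6.2cm}|}
\caption{Groups without $3A$, $3C$, $5A$ and $8A$}\label{tab3}\\
\hline & Group & Condition\\ \hline
48&$1$&none\\
49&$C_2$ (class $2A$)&none\\
50&$\Sy_3$&$\F\ne\FF_2$\\
51&$C_3$&$[C_3]$, $\F\ne\FF_2$\\ \hline
\multicolumn{3}{|c|}{Only for $p\neq2$}\\ \hline
52&$C_2$ (class $2B$)&$[C_2]$\\
53&$C_2^2$ (two elements in $2A$)&none\\
54&$C_4$ (class $4A$)&$\ii\in\F$\\
55&$\Di_6$&none\\
56&$C_6$&$[C_3]$\\
57&$\Sy_4$&$\F\ne\FF_3$\\
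58&$\Di_4$&$[C_2]$\\
59&$C_4$ (class $4B$)&$[C_4]$\\
60&$C_2^2$ (without $2A$)&$[C_2^2]$\\ \hline
\multicolumn{3}{|c|}{Only for $p=2$}\\ \hline
61&$C_2^4$&$\F\ne\FF_2,\FF_4$\\
62&$C_2^3$ (three elements in $2A$)&$[C_2]$, $\F\ne\FF_2$\\
63&$C_2^2$ (two elements in $2A$)&$[C_3,\Sy_3]$\\
64&$C_2^2$ (one element in $2A$)&$[C_2]$, $\F\ne\FF_2$\\
65&$C_2$ (class $2B$)&$[C_6,\Sy_3]$, $\F\ne\FF_2$\\
66&$C_2^3\rtimes\Sy_4$&$\F\ne\FF_2,\FF_4$\\
67&$C_2\times\Sy_4$&$[C_2]$\\
68&$\Di_6$&$[C_3,\Sy_3]$\\
69&$\SL$&$[C_3]$\\
70&$C_6$&$[C_3]$\\
71&$C_2^2\wr C_2$&$[C_2]$, $\F\ne\FF_2,\FF_4$\\
72&$C_2^2\rtimes C_4$&$[C_2]$\\
73&$C_2\times\Di_4$ (with $4B$)&$[C_2^2]$\\
74&$C_4\times C_2$ (with $4B$)&$[C_2]$, $\F\neq\FF_2$\\
75&$C_4\circ Q_8$&$[C_2]$, $\F\ne\FF_2,\FF_4$\\
76&$\Di_4$ (with $4A$)&$[C_2^2]$\\
77&$Q_8$&$[C_2^2,\Al_4]$\\
78&$C_4$ (class $4A$)&$[C_2]$\\
79&$C_4\times C_2$ (with $4A$)&$[C_2^2]$\\
80&$C_2^3$ (one element in $2A$)&$[C_2^2]$\\ \hline
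\end{longtable}
}

Theorem~\ref{tmain} contains Theorem~\ref{tvik}; for uniqueness see Remark~\ref{runique}. Over a finite field a bracket $[\Gamma_1,\dots,\Gamma_k]$ holds exactly when some $\Gamma_i$ is cyclic, so the list for any $\FF_q$ can be read off at once. Here is the answer for the rational numbers.

\begin{corollary}\label{cQ}
Exactly $23$ conjugacy classes of subgroups of $W$ are automorphism groups of smooth cubic surfaces over $\mathbb{Q}$. As abstract groups they are $C_n$ for $1\leqslant n\leqslant6$ and
$$
C_2^2,\ \ C_3^2,\ \ \Sy_3,\ \ \Di_4,\ \ \Di_6,\ \ C_3\times\Sy_3,\ \ \Sy_4,\ \ \Sy_3\times\Sy_3,\ \ \Sy_3\wr C_2,\ \ \Sy_5.
$$
\end{corollary}

We also obtain the counterpart of Theorem~1.1 of~\cite{Sm} in positive characteristic.

\begin{corollary}\label{cact}
Let $p>0$. A subgroup of $W$ acts on a smooth cubic surface over $\F$ if and only if it is conjugate to a subgroup of one of the following groups.

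{\rm(i)} For $p=2$ and $\yes$: the group $\PSU$. For $p=2$ and $\no$: the groups $\Sy_6$, $\Al_4\rtimes C_4$ and $C_2^3\rtimes\Sy_4$, the last being replaced by the group $\SL$ of row~{\rm69} if $\F=\FF_2$.

{\rm(ii)} For $p=3$: the group $\Sy_5$, together with $\He\rtimes C_8$ if $\ii\in\F$, the group $C_3\times\Sy_3$ of row~{\rm44} if $\F=\FF_3$, and $\He\rtimes C_2$ in the other cases.

{\rm(iii)} For $p\geqslant5$: the group $\Sy_5$, replaced by $\Sy_4$ if $p=5$; the group $C_3^3\rtimes\Sy_4$ if $\yes$; the groups $\Sy_3\wr C_2$ and $C_3\rtimes C_4$ if $\no$; the groups $C_4$ (row~{\rm54}), $C_8$ and $\He\rtimes C_4$ if $\F$ contains $\ii$, $\zeta_8$ and $\zeta_{12}$, respectively.
\end{corollary}

The proof starts from the classification in~\cite{DD}. As in~\cite{Vi}, we use that the Galois group commutes with $\Aut(S)$ inside $W$. As in~\cite{Sm}, where rows 6 and 16 are realized in characteristic zero, we construct surfaces by twisting. It remains to determine all the centralizers that arise, and to find surfaces with a prescribed Galois action and no extra automorphisms. The second step is the source of the exceptional fields.

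The paper is organized as follows. In \S\S\,\ref{sprel} and~\ref{scubic} we collect facts on fields, the group $W$ and cubic surfaces. Table~\ref{tab1} is obtained in \S\,\ref{sfermat} and Table~\ref{tab2} in \S\,\ref{scyclic}. Table~\ref{tab3} is obtained in \S\S\,\ref{sS3}--\ref{stwo}. In \S\,\ref{sproof} we complete the proofs of the results stated above.

\subsection*{Notation}
We write $\Sy_n$, $\Al_n$, $\Di_n$ and $Q_8$ for the symmetric group, the alternating group, the dihedral group of order $2n$ and the quaternion group. The sign $\circ$ denotes a central product, and $Z_X(Y)$ is the centralizer of $Y$ in $X$. In $C_3^2\rtimes C_2$, $C_3^2\rtimes C_4$ and $C_3^2\rtimes Q_8$ the second factor acts as a subgroup of $\SL$. We put $\Gal=\mathrm{Gal}(\Fs/\F)$; homomorphisms from $\Gal$ are continuous. For a smooth cubic surface $S$ we put $G=\Aut(S)$ and $\Gb=\Aut(S_{\Fs})$. The action on the lines is denoted by $\rho\colon\Gal\to W$, and $\Gamma=\rho(\Gal)$. If $\F=\FF_q$, then $w\in\Gamma$ is the image of the Frobenius element.

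\section{Preliminaries}\label{sprel}

We begin with two lemmas about fields.

\begin{lemma}\label{llift}
Let $\widetilde X\to X$ be a central extension of finite groups with kernel of prime order~$l$. Every homomorphism $\Gal\to X$ lifts to $\widetilde X$ if $l=p$, or if $l=3$, $\yes$ and $[C_3]$ fails. Moreover, $(*)$ and $[C_3]$ imply $[C_9]$.
\end{lemma}

\begin{proof}
The obstruction lies in $H^2(\Gal,\mathbb{Z}/l\mathbb{Z})$. For $l=p$ this group vanishes (\cite{Se}, Ch.~II, \S\,2.2). In the second case it is generated by cup products of classes of degree one~\cite{MS}, and these classes vanish. The last assertion follows from the first if $p=3$, and from Kummer theory if $\zeta_9\in\F$. Otherwise $\F(\zeta_{27})/\F$ is cyclic of degree~$9$.
\end{proof}

In particular, for $p=2$ a surjection from $\Gal$ onto $C_2$ lifts to a surjection onto $C_4$ or $C_8$, one onto $C_2^2$ lifts onto $\Di_4$ or $Q_8$, and one onto $\Al_4$ lifts onto $\SL$.

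\begin{lemma}\label{lplane}
Let $\F$ be infinite and $p>0$. Every representation of $\Gal$ on $\FF_p^2$ is isomorphic to a Galois stable $\FF_p$-plane $\Lambda\subset\Fs$ which is not an $\FF_{p^2}$-line.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90 the equivariant maps are an $\F$-form of the space $\mathrm{Hom}(\FF_p^2,\Fs)$, so they are Zariski dense in it. Choose one which sends a basis to $\lambda_1,\lambda_2$ with $\lambda_1^{p^2}\lambda_2\neq\lambda_1\lambda_2^{p^2}$.
\end{proof}

Next we recall the standard description of $W$; see \cite{At}, p.~26, \cite{Ca} and \cite{Do}, Ch.~9. The elements of determinant $1$ are called even. They form the subgroup $U\simeq\PSU\simeq\mathrm{PSp}_4(\FF_3)$.

\smallskip
(W1) \emph{Conjugacy classes.} The nontrivial even classes and the orders of their centralizers in $W$ are as follows.
$$
\setlength{\arraycolsep}{3.5pt}
\begin{array}{cccccccccccccc}
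2A&2B&3A&3C&3D&4A&4B&5A&6A&6C&6E&6F&9A&12A\\
1152&192&648&216&108&96&16&10&72&36&36&24&9&12
\end{array}
$$
In Carter's notation the first seven are $A_1^4$, $A_1^2$, $A_2^3$, $A_2$, $A_2^2$, $D_4(a_1)$ and $A_3\times A_1$. The odd classes $2C=A_1$, $2D=A_1^3$, $4C=A_3\times A_1^2$, $4D=A_3$ and $8A$ have centralizers of orders $1440$, $96$, $96$, $32$ and $8$. For the other five odd classes the orders are $36$, $36$, $12$, $10$ and $12$. The classes $6A$, $6C$, $6E$, $6F$ consist of commuting products $3A\cdot2A$, $3C\cdot2A$, $3D\cdot 2A$, $3C\cdot2B$. We have $4A^2=2A$, $4B^2=2B$, $8A^2=12A^3=4A$ and $9A^3=12A^4=3A$.

\smallskip
(W2) \emph{Involutions of class $2A$.} They correspond to the $45$ tritangent planes. Two of them generate either $C_2^2$, with product in $2B$, or $\Sy_3$, with product in $3D$. An element $g$ of class $2B$ or $3D$ lies in exactly one group obtained in this way. We denote it by $R(g)$.

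\smallskip
(W3) \emph{The stabilizer of a line.} It is $W(\mathrm{D}_5)=E\rtimes\Sy_5$. Here $\Sy_5$ permutes the five tritangent planes through the line, and $E\simeq C_2^4$ interchanges the two residual lines in an even number of planes. The elements of order $3$ are in $3C$. The group $E$ contains the five involutions of class $2A$ attached to these planes, and ten involutions of class $2B$. Each $g\in2B$ lies in exactly one conjugate $E(g)$ of $E$, and
$$
Z_W(g)=D\times\Sy_4,\qquad D\simeq\Di_4,\qquad D\cap U=R(g).
$$
The factor $D$ has centre $\langle g\rangle$ and interchanges two of the planes, acting on them with kernel $R(g)$. The factor $\Sy_4=W(\mathrm{A}_3)$ permutes the other three planes through $\Sy_3$.

\smallskip
(W4) \emph{The stabilizer of a subsystem $\mathrm{A}_2^3$.} It is the maximal subgroup $M=\Sy_3\wr\Sy_3=V\rtimes B$. Here $V=\langle c_1,c_2,c_3\rangle\simeq\FF_3^3$ and $B$ is the group of signed permutation matrices. An element of $V$ with one, two or three nonzero coordinates is in $3C$, $3D$ or $3A$, respectively. An element of $B$ is even if and only if it has an even number of entries $-1$. The sign changes $s_1,s_2,s_3$ are in $2C$, and the transposition $\tau$ of $c_2$ and $c_3$ is in $2A$. Comparing orders, we see that $M$ contains $Z_W(c_1)$ and $Z_W(c_1c_2)$. A Sylow $3$-subgroup of $W$ is $V\rtimes C_3$. It contains $\He=V_0\rtimes C_3$, where $V_0$ is the sum-zero plane, and its elements outside $V\cup\He$ have order~$9$. Each of its subgroups of order $9$ meets $3A$ or $3C$.

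\smallskip
(W5) \emph{Elements of class $3A$.} For $\delta\in3A$ the normalizer of $\langle\delta\rangle$ is $\He\rtimes\mathrm{GL}_2(\FF_3)$, and its even part is $Z_W(\delta)=\He\rtimes\SL$. The centre of $\He$ is $\langle\delta\rangle$, and the noncentral elements are in $3D$. The nine involutions of $Z_W(\delta)$ are in $2A$ and generate $R(\delta)=\He\rtimes\{\pm1\}$. They form an affine plane $\Pi$ over $\FF_3$, whose lines are cut out by the groups $R(g)$ with $g\in\He\cap3D$. The group $Z_W(\delta)/\langle\delta\rangle$ acts on $\Pi$ as the group of affine maps of determinant~$1$. In $\mathrm{PSp}_4(\FF_3)$ the class $3A$ consists of transvections. So two distinct subgroups of class $3A$ either commute, and then generate a group meeting $3C$, or generate a conjugate of the group $L$ below.

\smallskip
(W6) \emph{The stabilizer of a tritangent plane.} For $\iota\in2A$ the group $N=Z_W(\iota)$ acts on the $(-1)$-eigenspace of $\iota$ as $W(\mathrm{F}_4)$, with $\iota=-1$. The long roots are $\pm e_i\pm e_k$, and the short ones are $\pm e_i$ and $\frac12(\pm e_1\pm\dots\pm e_4)$. Reflections in long and short roots are in $2C$ and $2B$, respectively. Rotations of order $3$ in long and short subsystems $\mathrm{A}_2$ are in $3C$ and $3D$, respectively, and the other elements of order $3$ are in $3A$. We have $N\cap U=(L\circ L')\rtimes C_2$, where $L\simeq L'\simeq\SL$ act by left and right multiplication by Hurwitz units, and $C_2$ interchanges them. Their elements of orders $3$ and $4$ are in $3A$ and $4A$.

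The short root reflections generate a normal subgroup $A\simeq W(\mathrm{D}_4)$ of order $192$, with $N/A\simeq\Sy_3$. A Sylow $2$-subgroup of $A$, and of $U$, is $P=E\rtimes C_2^2$. Here $C_2^2$ is the Klein group of permutations of the $e_i$, and $E$ is the group of all sign changes. It is the only subgroup $C_2^4$ of $P$, so it is the group of (W3). The elements of $P$ with an even number of sign changes form the extraspecial group $Q=Q_8\circ Q_8\subset L\circ L'$.

A \emph{frame} is a set of four orthogonal pairs of opposite roots of equal length. There are three short and three long frames, and $N/Q=\Sy_3\times\Sy_3$ permutes them faithfully. A noncentral involution of $Q$ is diagonal in exactly one short and one long frame. Two such involutions commute if and only if they share a frame.

\section{Cubic surfaces}\label{scubic}

Lines and automorphisms of a smooth cubic surface are defined over $\Fs$ (\cite{Vi}, Theorem~4), so Theorem~\ref{tclosed} describes $\Gb$. We need the following more precise results.

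\begin{theorem}[{\cite{DD}, \S\,1 and \S\S\,8--14}]\label{tDD}
Let $\F$ be algebraically closed.

{\rm(i)} The surfaces admitting an automorphism of a given class form a closed stratum of the moduli space, irreducible if nonempty. The groups in Theorem~\ref{tclosed} are those of the general members of the strata, and each is determined up to conjugation in $W$. The only odd class that occurs is $8A$, and only for $p\ne2$.

{\rm(ii)} The classes $3C$ and $9A$ occur only on the Fermat surface $(p\neq3)$, the class $5A$ only on the Clebsch surface $(p\ne5)$, and $8A$ only on~\eqref{eq8}. The class $12A$ occurs on a single surface, which is \eqref{eq8} if $p=3$. For $p=2$ the surfaces with $3C$, $5A$ and $12A$ coincide and have group $U$.

{\rm(iii)} An involution of class $2A$ is an automorphism if and only if the three lines in its tritangent plane meet at an Eckardt point. It is then a reflection of $\PP^3$ with centre at this point. If $g\in2B$ or $g\in3D$ is an automorphism, then $R(g)\subset G$. The centres of the reflections in $R(g)$ lie on a line, which is contained in $S$ for $2B$ and is not contained in $S$ for $3D$. If $p=2$ and $g\in2B$, then also $E(g)\subset G$.

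{\rm(iv)} The stratum $3A$ is a curve. If $\delta\in3A$ is an automorphism, then $R(\delta)\subset G$. For $p\ne3$ the surface is $t^3=f(x,y,z)$, and $\delta$ multiplies $t$ by $\omega^{\pm1}$. The centres of the reflections in $R(\delta)$ are the flexes of the curve $f=0$, and $G=R(\delta)$ if and only if its $j$-invariant is not $0$ or $1728$.

{\rm(v)} Let $p\ne2$. In the groups $C_2^2=\Sy_2\times\Sy_2$, $\Sy_3$, $\Di_6=\Sy_3\times\Sy_2$, $\Sy_4$ and $\Sy_5$ of Theorem~\ref{tclosed} the reflections are the transpositions. The group $C_4$ is generated by an element of class $4A$. Such an automorphism is projectively conjugate to $\diag(1,1,-1,\pm\ii)$.
\end{theorem}

An automorphism is defined over $\F$ exactly when it commutes with the Galois action on the lines. Thus $\Gamma$ normalizes $\Gb$, and
$$
G=Z_{\Gb}(\Gamma).
$$
In particular, $\Gamma$ normalizes the groups $R(g)$ and $E(g)$ attached to elements $g\in G$.

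\begin{lemma}\label{ltwist}
The Galois actions of the forms of $S$ are exactly the homomorphisms $\rho'\colon\Gal\to W$ such that $\rho'(\sigma)\in\Gb\rho(\sigma)$ for all $\sigma$. Two forms are isomorphic if and only if their homomorphisms are conjugate under $\Gb$.
\end{lemma}

\begin{proof}
The maps $\sigma\mapsto\rho'(\sigma)\rho(\sigma)^{-1}$ are exactly the $1$-cocycles with values in $\Gb$, so this is Galois descent (\cite{Se}, Ch.~III, \S\,1). Every form is a cubic surface in its anticanonical embedding.
\end{proof}

We refer to this construction as \emph{twisting}.

\begin{lemma}\label{lgen}
Let $\F$ be infinite. Suppose that a linear system of cubics defined over $\F$ has a smooth member with $|\Gb|=n$ over some extension of $\F$. Then it has a smooth member over $\F$ with $|\Gb|\leqslant n$.
\end{lemma}

\begin{proof}
By Theorem~\ref{tDD},\,(i), such members form a nonempty open set.
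\end{proof}

\begin{lemma}\label{lroots}
If $G$ meets $3A$, then $(*)$ holds. If $p\neq2$ and $G$ meets $4A$ or $8A$, then $\ii\in\F$ or $\zeta_8\in\F$, respectively.
\end{lemma}

\begin{proof}
For $3A$ with $p\neq3$, and for $4A$, a matrix over $\F$ representing the automorphism has eigenvalues $\lambda,\lambda,\lambda,\omega^{\pm1}\lambda$ or $\lambda,\lambda,-\lambda,\pm\ii\lambda$. The multiple eigenvalue is Galois invariant, and hence so are the others. For $8A$ see \cite{Vi}, Lemma~39.
\end{proof}

\section{Forms of the Fermat cubic surface}\label{sfermat}

Let $p\ne3$. The monomial automorphisms of the Fermat surface form a group $C_3^3\rtimes\Sy_4$ generated by reflections. By (W4) we may identify it with $M\cap U$. All lines are defined over $\F(\omega)$. A Galois element moving $\omega$ acts on $V$ as $-1$, so it is odd. Let $\chi\colon\Gal\to\{\pm1\}$ be the character of $\F(\omega)$. By Lemma~\ref{ltwist} the forms of the Fermat surface correspond to the homomorphisms
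\begin{equation}\label{eqfermat}
\rho\colon\Gal\to M\quad(p\ne2),\qquad\rho\colon\Gal\to W\quad(p=2),\qquad\text{with }\det\rho=\chi.
\end{equation}

\begin{proposition}\label{pfermat}
Theorem~\ref{tmain} holds for the groups that meet $3C$.
\end{proposition}

\begin{proof}
The surface is a form of the Fermat surface, and we may assume that $c_1\in G$. Then
$$
\Gamma\subset Z_W(c_1)=V\rtimes D,\qquad D=\langle s_2,s_3,\tau\rangle\simeq\Di_4.
$$
The centre of $D$ is generated by $\sigma=s_2s_3$. Its subgroups of order $4$ are $K_1=\langle s_2,s_3\rangle$, $K_2=\langle\sigma,\tau\rangle=D\cap U$, and a cyclic group $K_3$. By Sylow's theorem we may assume that $\Gamma=(\Gamma\cap V)\rtimes\Theta$ with $\Theta\subset D$. Write $\Gamma\cap V=X\times T$, where $X\subset V^\Theta$ and $T$ lies in the complementary $\Theta$-submodule of $V$. Then
\begin{equation}\label{eqcent}
Z_{M\cap U}(\Gamma)=V^\Theta\rtimes Y,
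\end{equation}
where $Y$ consists of the even elements of $B$ that commute with $\Theta$ and fix $X$ and $T$ pointwise.

The group \eqref{eqcent} equals $G$ if $p\neq2$. By (W4), it also equals $G$ if $p=2$ and $\Gamma\cap V$ meets $3C$ or $3D$. Assume first that one of these holds. Up to conjugation there are four cases.

\emph{Case $\Theta=1$.} The group $B\cap U\simeq\Sy_4$ acts on $V$ as on the sum-zero vectors in $\FF_3^4$. So $Y$ is $\Sy_4$, $\Sy_3$, $C_2^2$ or $C_2$ if $X$ is trivial or generated by an element of class $3A$, $3C$ or $3D$, respectively. For noncyclic $X$ it is $C_2$ or trivial, and it is trivial for some $X\simeq C_3^2$. This gives rows 1--5.

\emph{Case $\Theta=\langle s_3\rangle$.} Here $V^\Theta=\langle c_1,c_2\rangle$ and $T\subset\langle c_3\rangle$. The group $\Gamma$ is $X\times C_2$ or $X\times\Sy_3$, with even part $X\times T$. The group $Y$ is identified with the group of signed permutations of $c_1,c_2$ which fix $X$ and, if $T\ne1$, have an even number of minus signs. For $X=1$ we get row~6 if $T=1$, and row~7 otherwise. For $X$ of order $3$ and class $3C$ we get row~8 if $T=1$, and row~10 otherwise. For $X$ of order $3$ and class $3D$ we get row~9. For $X=V^\Theta$ we get row~10.

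\emph{Case $\Theta=\langle\tau\rangle$.} Here $V^\Theta=\langle c_1,c_2c_3\rangle$ and $T\subset\langle c_2c_3^{-1}\rangle$. The group $\Gamma$ is $X\times C_2$ or $X\times\Sy_3$, and it is even. We have $Y\subset K_2$. The element $\tau$ lies in $Y$ exactly when $T=1$, the element $\sigma\tau$ exactly when $X\subset\langle c_1\rangle$, and $\sigma$ exactly when both conditions hold. We get row 11, 12, 13 or 14 according as both conditions hold, only the first, only the second, or neither. For $p=2$ our assumption forces $X=\langle c_1\rangle$ in row~11.

\emph{Case $\sigma\in\Theta$.} Here $V^\Theta=\langle c_1\rangle$ and $\Gamma=X\times(T\rtimes\Theta)$. The group $Y$ consists of the even elements $d$ or $s_1d$, where $d\in Z_D(T\rtimes\Theta)$; the elements $s_1d$ are allowed only if $X=1$. This gives the following rows.
$$
\begin{array}{|c|c|c|c|}\hline
T&\Theta&X=1&X\ne1\\ \hline
1&\langle\sigma\rangle&15&18\\
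1&K_3&16&19\\
1&K_1&17&19\\
1&K_2&18&18\\
1&D&19&19\\
\text{order $3$, class }3C&\langle\sigma\rangle\text{ or }K_1&20&22\\
\text{order $3$, class }3D&\langle\sigma\rangle\text{ or }K_2&21&21\\
\langle c_2,c_3\rangle&\text{any}&22&22\\ \hline
\end{array}
$$
For $p=2$ our assumption excludes the entries with $X=T=1$.

It remains to consider $p=2$ when $\Gamma\cap V$ is trivial or is generated by an element $\delta\in3A$. In the latter case $\Theta$ fixes the first coordinate of $\delta$, so it fixes $\delta$. Then $\Gamma$ is generated by an element of class $3A$ or $6A$, and (W5) gives rows 25 and~26. Now let $\Gamma=\Theta$. The groups $1$, $\langle s_3\rangle$ and $\langle\tau\rangle$ give rows 23, 24 and~27. If $\sigma\in\Theta$, then by (W3) the group $G$ is the even part of $Z_D(\Theta)\times\Sy_4$. For $\Theta=\langle\sigma\rangle,K_3,K_1,K_2,D$ we obtain rows 28--32, in this order.

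By \eqref{eqfermat}, an even group $\Gamma$ is realized if and only if $\yes$ and $[\Gamma]$ holds. Any other $\Gamma$ is realized if and only if it is the group of a Galois extension in which $\Gamma\cap U$ has fixed field $\F(\omega)$. In each row we may discard a pair $(\Gamma,\Gamma\cap U)$ if another pair of the same row is its quotient. In the remaining pairs the isomorphism type of the subgroup determines it up to an automorphism of $\Gamma$. They give the conditions in Table~\ref{tab1}, where rows 29 and 32 are simplified by Lemma~\ref{llift}.
\end{proof}

\section{The classes $3A$, $5A$ and $8A$}\label{scyclic}

In this section we study groups which do not meet $3C$ but meet $3A$, $5A$ or $8A$. We start with those that determine the surface over $\Fs$.

\begin{lemma}\label{lrigid}
The automorphism groups which do not meet $3C$ and contain an element of order $5$, $8$, $9$ or $12$ are those in rows {\rm33--41}. They occur exactly under the stated conditions.
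\end{lemma}

\begin{proof}
Let $g\in G$ be such an element.

Suppose that $g\in5A$. If $p\ne2$, then $S$ is a twist of the Clebsch surface by an arbitrary homomorphism $\Gal\to\Sy_5$, and $G$ is the centralizer of the image. So $G=\Sy_5$, or both $G$ and the image equal $C_5$. If $p=2$, then $\Gamma\subset Z_W(g)\simeq C_{10}$. For $|\Gamma|\leqslant2$ we get rows 23 and~24, and otherwise $G=C_5$. By \eqref{eqfermat} the latter can be arranged exactly when $[C_5]$ holds.

In the other cases $\Gamma\subset Z_W(g)=\langle g\rangle$. If $g\in9A$, then $S$ is a form of the Fermat surface and $\yes$. Since $Z_{\Gb}(g^3)$ meets $3C$, we must have $\Gamma=\langle g\rangle$. Conversely, this $\Gamma$ gives $G=C_9$. Now apply Lemma~\ref{llift}.

If $p=2$ and $g\in12A$, then $\Gb=U$ and $\yes$. For $\Gamma\subset\langle g^2\rangle$ the group $G$ meets $3C$. For $\Gamma\simeq C_4$ we get $G\simeq C_4\circ L$ by (W6), and for $\Gamma=\langle g\rangle$ we get $G=\langle g\rangle$. By Lemma~\ref{llift} the conditions are $[C_2]$ and $[C_6]$.

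Let $p\ne2$ and let $g$ be in $8A$ or $12A$. Lemma~\ref{lroots} gives the required roots of unity; for $p=3$ note that $\ii\in\F$ implies $\zeta_8\in\F$. Conversely, with these roots the surface \eqref{eq8} has the automorphism $\diag(\zeta_8^6,\zeta_8,\zeta_8^4,1)$. For $p\neq3$ the surface $t^3+y^2z+x^3+xz^2=0$ has the automorphism $\diag(-1,\ii,1,-\omega)$. For these surfaces $\Gamma\subset\Gb$, so twisting yields every homomorphism $\Gal\to\Gb$.

For $p\neq3$ and $g\in8A$ we get $G=\Gb=C_8$. For $p\ne3$ and $g\in12A$ we get $G=\He\rtimes C_4$ if $|\Gamma|$ is odd, and $G=C_{12}$ otherwise. Let $p=3$. A generator of $C_8$ inverts the centre of $\He$, and $C_8$ acts freely on the nonzero elements of the quotient of $\He$ by its centre. So for $g\in8A$ we get $\He\rtimes C_8$ if $\Gamma=1$, the group $C_3\rtimes C_8$ if $|\Gamma|=2$ or $4$, and $C_8$ if $|\Gamma|=8$. By Kummer theory $[C_8]$ is equivalent to $[C_2]$ here. For $g\in12A$ the new cases are $\He\rtimes C_4$ for $|\Gamma|=3$, and $C_{12}$ for $|\Gamma|=6$ or~$12$.
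\end{proof}

\begin{lemma}\label{lreduce}
Suppose that $G$ contains $\delta\in3A$, does not meet $3C$, and has no elements of order $5$, $8$, $9$ or $12$. Then either $G\subset R(\delta)$, or $G$ is the group of row~{\rm42}. The latter occurs exactly under the stated condition.
\end{lemma}

\begin{proof}
Suppose that $G$ has two subgroups of class $3A$. By (W5) we may assume that $L\subset G$. By Theorems \ref{tclosed} and~\ref{tDD} this forces $p=2$ and $\Gb=U$. We have $\Gamma\subset Z_W(L)=L'$. If $|\Gamma|$ divides $6$, then $G$ meets $3C$. If $\Gamma\simeq C_4$, then $G$ meets $12A$. If $\Gamma$ is $Q_8$ or $L'$, then $G=L$. Lemma~\ref{llift} gives the condition of row~42.

Otherwise $\langle\delta\rangle$ is normal in $G$. As $G$ is even, it lies in $Z_W(\delta)$. If its image in $\SL$ contains an element of order $4$, then $G$ has an element of order $12$. If the image contains an element of order $3$, then $G$ has a $3$-element $g\notin\He$. By (W4), either $g$ has order $9$, or we may assume that $g\in V\setminus V_0$ and $\delta=c_1c_2c_3$. In the latter case exactly two coordinates of $g$ are equal, so some $g\delta^k$ is in $3C$. Hence the image lies in $\{\pm1\}$.
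\end{proof}

For a surface with $\delta\in G$, let $\rho_0\colon\Gal\to\SL$ be the linear part of the Galois action on $\Pi$. We call such a surface \emph{general} if $\Gb=R(\delta)$.

\begin{lemma}\label{lcyclic}
Assume $(*)$.

{\rm(i)} If $\F$ is infinite, then every $\rho_0$ comes from a general surface.

{\rm(ii)} If $\F$ is finite, then there is a general surface with $|\rho_0(\Gal)|$ divisible by~$3$.

{\rm(iii)} A general surface over $\FF_q$ with trivial $\rho_0$ exists if and only if $q\neq3,4,7,9,13$. Over $\FF_3$ no surface with $\delta\in G$ has trivial $\rho_0$.
\end{lemma}

\begin{proof}
If $\rho_0$ is trivial, then $\Gamma\subset\He\subset\Gb$. So in (iii) we may twist and assume that the nine centres of reflections are rational.

\emph{Let $p\ne3$.} We use Theorem~\ref{tDD},\,(iv), and the Hesse pencil $x^3+y^3+z^3=3\lambda xyz$; see~\cite{AD}. Its nine base points are rational and are the flexes of its smooth members. The stabilizer of a base point in the Hessian group is a subgroup $\SL\subset\mathrm{PGL}_3(\F)$. It fixes a rational point, so it lifts to $\mathrm{GL}_3(\F)$. Twisting by $\rho_0$ gives a pencil of plane cubics over $\F$ whose flexes are permuted through $\rho_0$. A general member proves~(i).

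A smooth plane cubic with nine rational flexes is isomorphic over $\F$ to a member of the Hesse pencil with $\lambda^3\ne1$. Its $j$-invariant satisfies
$$
j=\frac{27\lambda^3(\lambda^3+8)^3}{(\lambda^3-1)^3},\qquad j-1728=\frac{27(\lambda^6-20\lambda^3-8)^2}{(\lambda^3-1)^3}.
$$
For (ii), take an elliptic curve over $\FF_q$ whose $j$-invariant is not a cube. Then $j\ne0,1728$. Since $j$ is a cube in the field of definition of the flexes, the degree of this field is divisible by~$3$.

For (iii), we need $\lambda\in\FF_q$ which is not a root of
$$
\lambda(\lambda^3-1)(\lambda^3+8)(\lambda^6-20\lambda^3-8).
$$
It exists if $q>13$. The cubes in $\FF_4$, $\FF_7$ and $\FF_{13}$ are $\{0,1\}$, $\{0,\pm1\}$ and $\{0,\pm1,\pm8\}$. Substitution shows that in these fields every $\lambda$ is a root.

\emph{Let $p=3$.} For $u\in\F^*$ and $a\in\F$ consider the surface
\begin{equation}\label{eq3}
t^3-tz^2+u(x^2z-xy^2)+ay^2z=0.
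\end{equation}
The derivative in $t$ shows that a singular point must be the cusp $[1:0:0:0]$ of the section $z=0$. There the derivative in $z$ is nonzero, so the surface is smooth. In the chart $z=1$, with $X=x+y^2$, the equation is $t^3-t+uX^2-uy^4+ay^2=0$. It is preserved by $(X,y,t)\mapsto(X,y+\beta,t+\alpha y+\gamma)$ whenever
$$
\alpha^9+ua\alpha^3+u^2\alpha=0,\qquad u\beta=\alpha^3,\qquad\gamma^3-\gamma=u\beta^4-a\beta^2
$$
(compare \cite{Vi}, Lemma~28, for $a=0$). These $27$ maps are linear in $x,y,z,t$. By Theorem~\ref{tclosed} they form the group $\He$, and $\delta$ is $t\mapsto t+z$.

Let $\Lambda$ be the $\FF_3$-plane of solutions $\alpha$. The centre of the reflection $y\mapsto-y$ has orbit $\{[\beta:1:0:\alpha]\mid\alpha\in\Lambda\}$. Thus $\Pi$ is identified, with its Galois action, with the subset $\Lambda$ of the smooth locus $\mathbb{A}^1$ of the cuspidal curve fixed by $\delta$. If $a=0$, the surface has a diagonal automorphism of order $8$ over $\Fs$. Conversely, suppose that $\Gb=\He\rtimes C_8$. An element of order $8$ fixing $0\in\Lambda$ acts on $\mathbb{A}^1$ as a scalar of order~$8$. So $\Lambda$ is an $\FF_9$-line, which means that $a=0$.

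Now let $\Lambda=\langle\lambda_1,\lambda_2\rangle\subset\Fs$ be any plane on which $\Gal$ acts with determinant~$1$. Then $u=\lambda_1\lambda_2^3-\lambda_1^3\lambda_2$ lies in $\F^*$, and $\prod_{\lambda\in\Lambda}(\alpha-\lambda)=\alpha^9+ua\alpha^3+u^2\alpha$ for some $a\in\F$. So (i) follows from Lemma~\ref{lplane}. For (ii) take $\Lambda=\langle1,\theta\rangle$ with $\theta^q=\theta+1$. For the existence in (iii) take $\Lambda=\langle1,\theta\rangle$ with $\theta\in\FF_q\setminus\FF_9$.

Finally, \eqref{eq3} with $u=1$ gives a nonconstant map from the affine line to the moduli space, which is affine. Such a map is finite, so its image is the whole irreducible curve $3A$. Hence the above description applies geometrically to every surface with $\delta\in G$. If the nine centres are defined over $\FF_q$, then they are rational points of an affine line. This is impossible for $q=3$, and for $q=9$ it makes $\Lambda$ an $\FF_9$-line.
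\end{proof}

\begin{lemma}\label{lsubR}
The automorphism groups with $\delta\in G\subset R(\delta)$ are those in rows {\rm43--47}. They occur exactly under the stated conditions.
\end{lemma}

\begin{proof}
Let $\Gam$ be the image of $\Gamma$ in the affine group of $\Pi$. The involutions of $Z_{R(\delta)}(\Gamma)$ are the fixed points of $\Gam$. If the fixed locus is $\Pi$, we get row~43. If it is a line, then $\Gam\simeq C_3$ and we get row~44. It is a single point exactly when $\Gam$ is conjugate to a subgroup of even order in $\SL$. This gives row~45, and such a subgroup is $\SL$ or has a quotient $C_2$.

Suppose that there are no fixed points. Then the centralizer lies in $\He$, and $3$ divides $|\Gam|$. The centralizer is not $\He$, since $Z_W(\He)=\langle\delta\rangle$. It contains a noncentral element exactly when $\Gam$ acts on some line by translations. In suitable coordinates $\Gam$ then consists of maps
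\begin{equation}\label{eqshear}
(x,y)\mapsto(x+ay+b,\,y).
\end{equation}
This gives row~46 and implies $[C_3]$. Otherwise we get row~47. In that case, if the linear part of $\Gam$ has order divisible by $3$, it has a quotient $C_3$. If not, $\Gam$ is an extension of a subgroup of $Q_8$ by a nontrivial group of translations. So it has a quotient $C_3$ or $\Sy_3$, or it is $C_3^2\rtimes C_4$ or $C_3^2\rtimes Q_8$. Thus the brackets are necessary.

Let $\F$ be infinite. By Lemma~\ref{lcyclic},\,(i), and twisting, every homomorphism $\Gal\to Z_W(\delta)$ is realized on a general surface. For rows 43--45 use subgroups of $\SL$, and for row~46 a noncentral subgroup of order $3$ in $\He$. For row~47, if $[C_3]$ holds, use a lift of $(x,y)\mapsto(x+y,y+1)$. This map preserves no line, and $[C_9]$ holds by Lemma~\ref{llift}. If $[C_3]$ fails, use $\Gam=\Sy_3$, $C_3^2\rtimes C_4$ or $C_3^2\rtimes Q_8$, containing $-1$ and a nonzero translation, and lift by Lemma~\ref{llift}.

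Let $\F=\FF_q$. Twisting the surface of Lemma~\ref{lcyclic},\,(ii), we can make $w$ act on $\Pi$ as $(x+y,y)$, $(-x-y,-y)$ or $(x+y,y+1)$. This gives rows 44, 45 and~47. If $q\ne3,4,7,9,13$, twists of the surface in (iii) give rows 43 and~46.

Consider the five remaining fields. In rows 43 and~46 the homomorphism $\rho_0$ is trivial, because a map \eqref{eqshear} without fixed points is a translation. So $q\ne3$ and the surface is not general. In row~43 we would have $G\supset Z_{\Gb}(\delta)\supsetneq R(\delta)$, which is absurd. In row~46 with $q=4$ we would have $G=Z_U(w)$ with $w\in3D$, a group of order $54$. For $q=7$ and $13$, row~46 is realized by the Fermat surface twisted by a cyclic permutation of three coordinates. For $q=9$ it is realized by the twist of \eqref{eq8} with $w$ a noncentral element of~$\He$.
\end{proof}

\section{The group $\Sy_3$}\label{sS3}

In any characteristic, the permutations of $x,y,z$ form a group $R\simeq\Sy_3$, generated by reflections, which acts on the surface
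\begin{equation}\label{eqS3}
xyz=f(s,t),\qquad s=x+y+z.
\end{equation}
At a singular point $xy=yz=zx$, so either two of $x,y,z$ vanish, or $x=y=z$. Hence \eqref{eqS3} is smooth if and only if the cubic form $f$ is squarefree and the system
\begin{equation}\label{eqsing}
f(3,t)=1,\qquad f_s(3,t)=1,\qquad f_t(3,t)=0
\end{equation}
has no solutions.

The centres of the three reflections lie on the line $s=t=0$, and their tangent planes are $x=0$, $y=0$ and $z=0$. An automorphism commuting with $R$ preserves these points and planes. After scaling it fixes $x,y,z$. Therefore
\begin{equation}\label{eqZR}
Z_{\Gb}(R)=\{\,t\mapsto\alpha t+\beta s\ \mid\ f(s,\alpha t+\beta s)=f(s,t)\,\}.
\end{equation}
If $\Gb$ meets $3A$, then this group has an element of order $3$. For $\He\rtimes C_n$ it is $\delta$. For the Fermat surface it exists because two reflections in $M\cap U$ fix a common nonzero vector of $V$. So, by Theorem~\ref{tclosed}, if \eqref{eqZR} is trivial, then $\Gb=R$, or $p\neq2$ and $\Gb=\Sy_4$. Here we use that the group of order $192$ has a nontrivial centre; see the beginning of \S\,\ref{stwo}.

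\begin{lemma}\label{lS3}
The groups in rows {\rm50} and~{\rm51} occur exactly under the stated conditions.
\end{lemma}

\begin{proof}
If $G=\langle g\rangle$ with $g\in3D$, then $\Gamma$ acts on $R(g)$ through a group of order $3$. So $[C_3]$ is necessary. By twisting, for the existence it suffices to find a surface with $\Gb=R$ over each $\F\neq\FF_2$.

Suppose that \eqref{eqS3} is smooth, $f$ is irreducible and \eqref{eqZR} is trivial. If $\Gb=\Sy_4$, then $\Gamma$ acts on it trivially, since it fixes $R$. The centres of two commuting reflections then span a rational line of $S$ in the plane $z=0$. This contradicts the irreducibility of $f$. Thus $\Gb=R$. This applies to the form $f$ with indeterminate coefficients, so Lemma~\ref{lgen} settles infinite fields.

A separable cubic polynomial is preserved by a nontrivial affine substitution only if it has the form $a(t-b)^3+c$ for $p\neq3$, or has no quadratic term for $p=3$. Over $\FF_q$ there are at most $q^2$ such monic polynomials, while $(q^3-q)/3$ monic cubics are irreducible. So for $q\geqslant4$ some irreducible $f(1,t)$ has no symmetry. For $q=3$ take $t^3-t^2+1$. Now multiply $f$ by $\kappa\in\FF_q^*$. The system \eqref{eqsing} is solvable for at most two values of $\kappa$, and for at most one if $p=3$. So a smooth surface exists for all $q\geqslant3$.

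Let $\F=\FF_2$ and $g\in G\cap3D$. Twist by a power of $g$ so that $R=R(g)\subset G$. This does not change the rational automorphisms commuting with $R$, so it suffices to find a nontrivial one.

Let $l$ be the line through the three centres, and let $x,y,z$ be equations of the tangent planes at the centres. Every plane through $l$ is $R$-invariant. Hence each of the three planes spanned by $l$ and a line of $S$ through the first centre cuts out three lines, one through each centre. Let $f=0$ be the union of these planes. Then $S$ contains the complete intersection $xyz=f=0$, so its equation is $xyz=f$. The form $x+y+z$ vanishes on $l$.

If $x+y+z$ is identically zero, the equation can be rewritten as $xy(x+y)=f(z,t)$ in new coordinates. The squarefree binary cubics over $\FF_2$ form $\mathrm{GL}_2(\FF_2)$-orbits of lengths $1$, $2$ and $3$, so $f$ has a nontrivial symmetry. Otherwise we have the equation \eqref{eqS3}. If $s\nmid f$, then $f(1,t)$ is one of
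$$
t^3+t+1,\quad t^3+t^2+1,\quad t^3+1,\quad t^3+t^2+t.
$$
In each case $f(1,t)+1$ has a multiple root, which solves \eqref{eqsing}. So $f$ is $s(t^2+st)$ or $s(t^2+st+s^2)$, and $t\mapsto t+s$ is the required automorphism.
\end{proof}

\section{Characteristic different from $2$}\label{sodd}

In this section $p\ne2$.

\begin{lemma}\label{loddlist}
If $G$ does not meet $3A$, $3C$, $5A$ or $8A$, then it is one of the groups in rows {\rm48--60}, and the bracket in its row holds.
\end{lemma}

\begin{proof}
We claim that $G$ is the group of row~54, or lies in a subgroup $1$, $C_2$, $C_2^2$, $\Sy_3$, $\Di_6$ or $\Sy_4$ of $\Gb$ generated by reflections. Three cases of Theorem~\ref{tclosed} need an argument.

A subgroup of $\Sy_5$ of order prime to $5$ is intransitive. If $\Gb=\He\rtimes C_n$, then $|G\cap\He|\leqslant3$. So either $G$ is cyclic of order dividing $4$, or it preserves a line in $\He/\langle\delta\rangle$, and then it is $C_3$ or $\Sy_3$. If $\Gb=V\rtimes\Sy_4$, then $G\cap V$ is trivial or has order $3$ and class $3D$. In the first case $G$ is conjugate into $\Sy_4$: indeed $H^1(G,V)=0$, as $V$ is a free module over $\FF_3[C_3]$. In the second case $G$ is conjugate into $\langle c_2c_3\rangle\rtimes K_2\simeq\Di_6$ by Sylow's theorem. This proves the claim.

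Leave row 54 aside. Let $\widehat G$ be the smallest group that contains $G$ and contains $R(g)$ for each of its elements $g$ of class $2B$ or $3D$. It is one of the six groups above, and $\Gamma$ normalizes it. If $\widehat G=C_2^2$, we get row 52 or 53 according as $\Gamma$ interchanges the two reflections or not. On $\Sy_3$, $\Di_6$ and $\Sy_4$ the group $\Gamma$ preserves the reflections, so it acts by inner automorphisms. The proper centralizers $G$ in these groups with the same $\widehat G$ are $C_3\subset\Sy_3$, $C_6\subset\Di_6$, and $\Di_4$, $C_4$ and the normal subgroup $C_2^2$ in $\Sy_4$. The group $\Gamma$ then acts through $C_3$, $C_3$, $C_2$, $C_4$ and $C_2^2$, respectively.
\end{proof}

\begin{lemma}\label{loddone}
The groups in rows {\rm54--60} occur exactly under the stated conditions.
\end{lemma}

\begin{proof}
\emph{Row 54.} The condition is necessary by Lemma~\ref{lroots}. Let $\ii\in\F$, and let $x^2z+f(z,t)=0$ be an elliptic curve. The surface $xy^2+x^2z+f(z,t)=0$ is smooth and has the automorphism $\diag(-1,\ii,1,1)$, whose square is a reflection fixing this curve. At most two surfaces in the stratum $4A$ have a group larger than $C_4$, and each such group has one conjugacy class of subgroups $C_4$. So we only need to avoid two $j$-invariants, and $|\F|\geqslant5$.

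\emph{Rows 55 and 56.} Take \eqref{eqS3} with $f=st^2+\mu s^3$. It is smooth if $\mu\ne0$ and $27\mu\neq1$. The group \eqref{eqZR} has order $2$, so $\Gb$ is $\Di_6$ or $\Sy_5$. The argument for \eqref{eqZR} shows that $\mu$ is an invariant of the pair $(S_{\Fs},R)$, so at most one $\mu$ gives $\Sy_5$. Thus at most three values are excluded, and at most two if $p=3$. Hence some $\mu\in\F$ gives $G=\Gb=\Di_6$. A twist gives row~56.

\emph{Rows 57--60.} The group $\Sy_4$ acts by permutations and even sign changes of $x,y,z$ on
$$
xyz+t(x^2+y^2+z^2)+\mu t^3=0.
$$
This surface is smooth exactly when $\mu\ne0,-4$. Conversely, let $\Sy_4\subset G$. The normal subgroup $C_2^2$ acts on $H^0(S,-K_S)$ by the regular representation, because its involutions are products of two commuting reflections. It lies in the commutator subgroup, so it fixes the equation. Diagonalizing it over $\F$, we obtain
$$
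axyz+t(b_1x^2+b_2y^2+b_3z^2)+ct^3=0,
$$
where all coefficients are nonzero by smoothness. The element $\mu=a^2c/(b_1b_2b_3)\in\F$ is a complete invariant of the pair $(S_{\Fs},\Sy_4)$.

The Fermat and Clebsch groups have one conjugacy class of subgroups $\Sy_4$ each, so they account for at most two values of $\mu$. If $|\F|\geqslant5$, some $\mu$ therefore gives $G=\Gb=\Sy_4$, and its twists give rows 58--60. Over $\FF_3$ the only admissible value is $\mu=1$, so it is the value of the Clebsch surface. The groups $\Di_4$ and $C_4$ are centralizers of elements of $\Sy_5$, while $\Sy_4$ is not.
\end{proof}

\begin{lemma}\label{loddtwo}
The groups in rows {\rm49}, {\rm52} and~{\rm53} occur under the stated conditions.
\end{lemma}

\begin{proof}
Diagonalizing two commuting reflections, we see that over $\Fs$ every surface in the stratum $2B$ has the form
\begin{equation}\label{eq2B}
xz^2+yt^2+f(x,y)=0.
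\end{equation}
It is smooth if and only if $xyf$ is squarefree. The roots of $xyf$ are the five tritangent planes through the line $\ell=\{x=y=0\}$. For a quadratic \'etale algebra $\mathbf{K}$ this family has the $\F$-form $\mathrm{Tr}_{\mathbf{K}/\F}(uv^2)+f(u)=0$, where $u,v\in\mathbf{K}$ and $f$ is a cubic form on $\mathbf{K}$. The two reflections are rational exactly when $\mathbf{K}$ splits. For infinite $\F$, Lemma~\ref{lgen} now gives rows 52 and~53. Applied to all cubics invariant under a reflection, it gives row~49.

Let $\F=\FF_q$. In the above form we may prescribe the roots of $f$ and of $xy$ as any disjoint Galois stable triple and pair in $\PP^1$. Take an irreducible triple. Take a split or nonsplit pair, as required, different from the fixed pair of the projective transformation which permutes the triple cyclically. This is possible since $q\geqslant3$.

Let $g$ be the product of the two reflections. By (W3) we have $w=dc$, where $d\in D$ and $c\in\Sy_4$ has order $3$. By the choice of the pair, $c\notin\Gb$. Twisting by $R(g)$, we can make $d=g$ in the split case, and $d$ of order $4$ in the nonsplit case. Then $Z_W(w)\subset D\times\langle c\rangle$. This group does not meet $8A$, so $G$ is even and $G=Z_{R(g)}(d)$. We obtain rows 53 and~52.

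For row~49 choose $\alpha\in\FF_q$ with $-\alpha$ a nonsquare, and $\beta\in\FF_{q^3}\setminus\FF_q$ with $-\beta$ a square. Let $h$ be the norm of $y-\beta x$. Define $f$ by $4yf=x^4+\kappa(y-\alpha x)h$, where $\kappa$ makes the right-hand side divisible by $y$. Consider
$$
xz^2+yt^2+x^2t+f(x,y)=0.
$$
It is smooth along $\ell$. The conic bundle defined by $\ell$ has the squarefree discriminant $x(y-\alpha x)h$, so the surface is smooth. For $\lambda=\alpha,\beta$ the residual conic in the plane $y=\lambda x$ is $z^2+\lambda(t+x/2\lambda)^2=0$. Thus $w$ interchanges the two lines over $\alpha$, and $w^3$ does not interchange those over $\beta$. By parity $w$ interchanges the residual lines in $x=0$.

So $w=gc$ as before, where $g\in E$ moves the lines in the two rational planes, and $G\subset R(g)\times\langle c\rangle$. The reflection $z\mapsto-z$ lies in $G$. The other involution of class $2A$ in $R(g)$ does not, since the vertex of the conic over $\alpha$ is not on $\ell$. If $c$ were an automorphism, it would act nontrivially on the base $\PP^1$, fixing $\alpha$ and the branch points $0,\infty$ of $\ell\to\PP^1$. This is impossible, so $G\simeq C_2$.
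\end{proof}

\section{Characteristic $2$}\label{stwo}

In this section $p=2$, so $\Gb\subset U$. We use the notation of (W6). The maximal subgroups of $U$ containing a Sylow $2$-subgroup are the parabolic subgroups $E\rtimes\Al_5$ and $N\cap U$. In the group of order $192$ from Theorem~\ref{tclosed} all elements of order $3$ are in $3D$, by Theorem~\ref{tDD}. So it lies in $N\cap U$. All $2$-elements and all elements of class $3D$ of $N\cap U$ lie in $A$. Hence this group is $A$.

\begin{lemma}\label{lloc}
Suppose that $G$ does not meet $3A$, $3C$ or $5A$, and is not one of the groups in rows {\rm48--51}. Then, up to conjugation, one of the following holds:

{\rm(a)} $G$ contains an element $g\in2B$ and $G\subset E(g)$;

{\rm(b)} $A\subset\Gb$, $\Gamma\subset N$, $G=Z_A(\Gamma)$, and $G$ lies in no conjugate of $E$.
\end{lemma}

\begin{proof}
A subgroup of $E$ not in rows 48 and 49 satisfies (a). So the lemma is clear from Theorem~\ref{tclosed} unless $\Gb$ is $\He\rtimes C_2$ or $U$. In the first case $|G\cap\He|\leqslant3$, and $G$ is in rows 48--51. Let $\Gb=U$. It suffices to prove (a), or to find $\iota\in2A$ commuting with $G$ and $\Gamma$, since then $G\subset A$.

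Suppose that $G$ is a $2$-group, and take a central involution $g\in G$. If $g\in2A$, we are done. Otherwise $G$ and $\Gamma$ lie in $D\times\Sy_4$ and act on the three planes of (W3). If $\Gamma$ is transitive on them, it contains an element of order $3$, and then $G\subset R(g)$. If not, $\Gamma$ fixes one or three of these planes, and the $2$-group $G$ fixes one of those. Its involution is the required $\iota$.

Otherwise a Sylow $3$-subgroup of $G$ is $\langle g\rangle$ with $g\in3D$, by (W4), and $G$ is solvable. If $G$ has no nontrivial normal $2$-subgroup, then its Fitting subgroup is $\langle g\rangle$, so $G$ is $C_3$ or $\Sy_3$. In the latter case $G$ induces all permutations of the three reflections in $R(g)$. Hence $\Gamma$ fixes them and $G=R(g)$. These are rows 50 and~51.

So $G$ has a nontrivial normal $2$-subgroup. By the Borel--Tits theorem~\cite{BT} it lies in a parabolic subgroup. Since $E\rtimes\Al_5$ does not meet $3D$, the group $G$ commutes with some $\iota\in2A$. The group $Z_U(g)$ has order $54$. So two such involutions would have their product in $3D$, and then $|G|$ would divide $54$ and thus be at most $6$. As $G$ has a normal involution, $G\simeq C_6$, and its own involution is in $2A$ and can be taken as $\iota$. In all other cases $\iota$ is unique, and hence it commutes with $\Gamma$.
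\end{proof}

In case (a), the group $G=E^\Gamma$ consists of the $\Gamma$-stable even subsets of the five planes. It is determined by the lengths of the orbits of $\Gamma$:
\begin{equation}\label{eqorbits}
\begin{array}{c|cccccc}
\text{orbits}&1^5&2,1^3&3,1^2&2^2,1&3,2&4,1\\ \hline
\text{row}&61&62&63&64&65&49
\end{array}
\end{equation}
The brackets in rows 61--65 say exactly that $\F$ has separable extensions of the degrees involved.

We turn to case (b). Let $\Gam$ be the image of $\Gamma$ in $N/\{\pm1\}$. By Lemma~\ref{llift} every homomorphism $\Gal\to N/\{\pm1\}$ lifts to $N$. We fix the following elements of $N$:
\begin{itemize}
\item the sign change $r$ of $e_1$, the transposition $s$ of $e_3,e_4$, and the cycle $c$ on $e_2,e_3,e_4$;
\item an element $g\in3D$ commuting with $c$ and $s$;
\item the rotations $j,j'\in4D$ through a right angle in the planes $\langle e_1,e_2\rangle$ and $\langle e_3,e_4\rangle$;
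\item an element $h\in L$ of order $4$.
\end{itemize}

\begin{lemma}\label{lF4}
The groups $Z_A(\Gamma)$ with $\Gamma\subset N$ which lie in no conjugate of $E$ are those in rows {\rm66--80}. Such a group comes from a homomorphism $\Gal\to N$ if and only if the bracket in its row holds.
\end{lemma}

\begin{proof}
Put $G=Z_A(\Gamma)$. It contains $-1$.

\emph{Suppose that $3$ divides $|G|$.} We may assume that $g\in G$. Then $\Gam\subset\langle g\rangle\times\langle c,s\rangle\simeq C_3\times\Sy_3$. If $g\in\Gam$, then $G=Z_A(g)\simeq C_6$, and $\Gam$ has a quotient $C_3$. This is row~70. Otherwise $\Gam$ is conjugate to one of
$$
1,\qquad\langle s\rangle,\qquad\langle c\rangle,\qquad\langle c,s\rangle,\qquad\langle cg\rangle.
$$
We have $Z_N(s)=\langle s\rangle\times W(\mathrm{C}_3)$, $Z_N(c)=\langle -c\rangle\times R(g)$ and $Z_N(cg)\simeq C_3\times\SL$. So the centralizers in $A$ are $A$, $C_2\times\Sy_4$, $\Di_6$, $\Di_6$ and $\SL$. These are rows 66--69.

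From now on $G$ is a $2$-group, and we assume that $G\subset P$.

\emph{Suppose that $G$ meets $4B$.} We may assume that $js\in G$. The centralizer of $js$ has order $16$, so $\Gam\subset\langle j\rangle\times\langle s\rangle$. If $j^2\notin\Gam$, then $\Gam$ is trivial or generated by a long root reflection, and $G$ is not a $2$-group. Hence $j^2\in\Gam$. The group $Z_A(j^2)\simeq C_2^2\wr C_2$ consists of the pairs of signed $2\times2$ permutation matrices which are both diagonal or both antidiagonal. Taking centralizers in it we obtain
$$
\begin{array}{c|ccccc}
\Gam&\langle j^2\rangle&\langle j\rangle&\langle j^2,s\rangle&\langle js\rangle&\langle j,s\rangle\\ \hline
\text{row}&71&72&73&74&74
\end{array}
$$
The brackets follow, since $[C_4]$ is equivalent to $[C_2]$.

\emph{Suppose that $G$ does not meet $4B$.} An element of $P$ outside $Q\cup E$ has one positive and one negative cycle of length $2$, so it is in $4B$. Thus $G\subset Q\cup E$, and therefore $G\subset Q$.

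Assume that $G$ has two noncommuting involutions. Then $\Gamma$ preserves two short and two long frames, so $\Gamma\subset Q$. As $Q$ is extraspecial, $|G|\cdot|\Gam|=32$. If $|G|=8$, then $G\simeq\Di_4$ and $\Gam\simeq C_2^2$. Conversely, $\Gamma\simeq\Di_4$ in $Q$ has such a centralizer, by the same argument with frames. This is row~76. If $|\Gam|=2$, a generator comes from an involution, which gives row~71 instead, or from an element of order $4$. The latter gives row~75, since $Z_U(h)=\langle h\rangle\circ L'$.

Otherwise $G$ is $Q_8$, $C_4$, $C_4\times C_2$ or elementary abelian. If $G\simeq Q_8$, we may assume that $G\subset L$, so $\Gamma\subset L'$ and $\Gam\subset\Al_4$. The cyclic subgroups of $\Al_4$ give rows 66, 75 and 69. The groups $C_2^2$ and $\Al_4$ give $L\cap A=Q_8$, which is row~77.

Let $G=\langle h\rangle$. If $\Gam$ had no quotient $C_2$, it would be generated by elements of order $3$. These lie in $L'$, and we would get $Q_8\subset G$. Conversely, an element of order $8$ has centralizer $C_4$ in $A$. This is row~78.

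If $G\simeq C_4\times C_2$, then it is conjugate to $\langle jj',j^2\rangle$, and $Z_N(G)=\langle j,j'\rangle$. If $G$ is elementary abelian, then its noncentral involutions share a frame. They do not share a short one, so $G$ is the group of even sign changes in a long frame, and $Z_N(G)$ is the group of all sign changes in this frame. In both cases $Z_A(G)=G$, so $\Gamma=G$ has centralizer $G$, with $\Gam\simeq C_2^2$. On the other hand, each element of $Z_N(G)$ is conjugate up to sign to $1$, $s$, $j$, $j^2$ or $h$, and so has at least $16$ elements in its centralizer in $A$. Thus $\Gam$ must be a noncyclic $2$-group. This gives rows 79 and~80.
\end{proof}

Now we construct surfaces. If $E\subset\Gb$, let $\Delta\subset\PP^1$ be the set of five tritangent planes through the corresponding line $\ell$. Let $\Sym(\Delta)$ be its stabilizer in $\mathrm{PGL}_2(\overline{\F})$. The next lemma is an explicit version of the description of this stratum through quartic del Pezzo surfaces in~\cite{DD}.

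\begin{lemma}\label{lquintic}
{\rm(i)} For any squarefree binary quintic whose coefficients are squares in $\F$, there is a surface over $\F$ with $E\subset\Gb$ such that $\ell$ is rational and $\Delta$ is the set of its roots.

{\rm(ii)} If $E\subset\Gb$, then $\Sym(\Delta)$ is $1$, $C_2^2$ or $\Al_5$, and $\Gb$ is $E$, $A$ or $U$, respectively. The group $\Sym(\Delta)$ is nontrivial if and only if, in some coordinate, $\Delta$ consists of $\infty$ and a coset of an $\FF_2$-plane $\Lambda$. It is $\Al_5$ if and only if $\Lambda$ is an $\FF_4$-line.
\end{lemma}

\begin{proof}
Write the quintic as $xb^2+ya^2$, with quadratic forms $a$ and $b$. Consider
\begin{equation}\label{eqE}
xz^2+yt^2+a(x,y)z+b(x,y)t=0.
\end{equation}
This surface is smooth along $\ell=\{x=y=0\}$. A singular point elsewhere would give a common root of $a$ and $b$, and so a double root of the quintic. The residual conic over $[x:y]$ has its nucleus at the point $[z:t]=[b:a]$ of $\ell$. It is singular exactly when $xb^2+ya^2=0$. So all five planes contain Eckardt points, and $E\subset\Gb$. This proves~(i).

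For (ii) we work over $\overline{\F}$. The double cover $\ell\to\PP^1$ is ramified at the five Eckardt points, so it is inseparable. Hence the equation is \eqref{eqE} with an additional term $f(x,y)$. For linear forms $l_1,l_2$ in $x,y$, the substitution $z\mapsto z+l_1$, $t\mapsto t+l_2$ adds $xl_1^2+yl_2^2+al_1+bl_2$ to $f$. This is a finite map between affine $4$-spaces, so it is surjective and we can remove $f$. Rescaling $z,t$ rescales $a,b$. Thus the surface, together with its conic bundle, is determined by $\Delta$, and every symmetry of $\Delta$ lifts to it.

Therefore $\Sym(\Delta)$ is the quotient by $E$ of the normalizer of $E$ in $\Gb$. For $\Gb=E,A,U$ this is $1$, $C_2^2$, $\Al_5$. A subgroup $C_2^2\subset\mathrm{PGL}_2(\overline{\F})$ is conjugate to the group of translations by a plane $\Lambda$, whose orbits are $\infty$ and the cosets of $\Lambda$. Finally, the stabilizer of $\infty$ in $\Sym(\Delta)$ is larger than $\Lambda$ exactly when $\omega\Lambda=\Lambda$.
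\end{proof}

Squaring the coefficients of a quintic changes neither the Galois action on its roots nor their symmetries. So the restriction in (i) is harmless.

\begin{lemma}\label{lcoset}
If $\F$ is infinite, then every homomorphism $\Gal\to N$ is realized by a surface with $\Gb=A$. Over $\FF_q$ an element $w\in N$ is realized by such a surface if and only if its image in $N/A\simeq\Sy_3$ has order $3$, or has order $2$ and $q\geqslant4$, or is trivial and $q\geqslant8$.
\end{lemma}

\begin{proof}
By twisting, only the composite $\Gal\to N/A$ matters. The normalizer $E\rtimes\Sy_4$ of $E$ in $N$ maps onto $N/A$ with kernel $P$. So if $\ell$ is rational, this composite is the Galois action on $P/E=\Lambda$. For infinite $\F$ take $\Delta=\{\infty\}\cup\Lambda$, with $\Lambda$ from Lemma~\ref{lplane}.

Over $\FF_q$ we may twist so that $\ell$ is rational. The fixed point of $\Sym(\Delta)$ is then rational, and we put it at $\infty$. So the question is which actions occur on Galois stable planes $\Lambda\subset\overline{\FF}_q$ that are not $\FF_4$-lines. A trivial action means $\Lambda\subset\FF_q$, which is possible exactly for $q\geqslant8$. An action of order $2$ for $q=2$ forces $\Lambda=\FF_4$. For $q\geqslant4$ take $\langle1,\theta\rangle$ with $\theta^q=\theta+1$ and $\theta\notin\FF_4$. For order $3$ take $\langle\theta,\theta^q\rangle$, where $\theta\in\FF_{q^3}^*$ has trace zero and $\theta^{q-1}\ne\omega^{\pm1}$. This excludes at most $2(q-1)$ of the $q^2-1$ candidates.
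\end{proof}

\begin{lemma}\label{ltwo}
The groups in rows {\rm49} and {\rm61--80} occur exactly under the stated conditions.
\end{lemma}

\begin{proof}
The brackets are necessary by Lemmas \ref{lloc} and~\ref{lF4} and by \eqref{eqorbits}.

Let $\F$ be infinite. Rows 66--80 follow from Lemmas \ref{lF4} and~\ref{lcoset}. For rows 61--65 take an \'etale algebra of the type given in \eqref{eqorbits}. The characteristic polynomial of a general element has a set of roots without symmetries, so Lemma~\ref{lquintic} applies. For row~49 apply Lemma~\ref{lgen} to the cubics invariant under a reflection.

Let $\F=\FF_q$. The brackets fail in rows 73, 76, 77, 79 and~80. Lemma~\ref{lcoset} gives surfaces with $G=Z_A(w)$ in the following rows.
$$
\begin{array}{c|l|l}
q&w&\text{rows}\\ \hline
\text{any}&cr,\ c,\ cg,\ \text{an element of }12A&63,\ 68,\ 69,\ 78\\
\geqslant4&sr,\ s,\ gs,\ j&62,\ 67,\ 70,\ 72\\
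\geqslant8&r,\ 1,\ j^2,\ js,\ h&61,\ 66,\ 71,\ 74,\ 75
\end{array}
$$
Here we use that $Z_A(r)=E$. Also, an element commuting with $sr$ commutes with $r$, since $\pm e_1$ are the only short roots negated by $sr$. Over $\FF_2$ the forms of the Fermat surface with $w=-s\in2D$, $w=-gs$ and $w=j$ give rows 67, 70 and~72. Over $\FF_4$ the form with $w=js$ gives row~74. In these four cases $Z_U(w)=Z_A(w)$ by the orders in (W1).

For rows 49 and~64 let $\Delta$ consist of $\infty$ and the roots of a quartic with nonzero sum of roots. We take the quartic irreducible for row~49, and a product of two irreducible quadratics for row~64; the latter is possible for $q\geqslant4$. If $\Sym(\Delta)\neq1$, then some subgroup $C_2^2$ fixes the only rational point $\infty$, and so the sum of the roots is zero. Hence $\Gb=E$. For row~65 the set $\Delta$ has no rational point, so $\Sym(\Delta)$ is $1$ or $\Al_5$. In the second case the orbit of length $2$ is the fixed pair of the transformation which permutes the orbit of length $3$ cyclically. For $q\geqslant4$ we choose a different pair.

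It remains to verify the exceptions. In rows 66, 71, 74 and 75 the proof of Lemma~\ref{lF4} shows that, up to sign and conjugation, $w$ is $1$, $j^2$, $js$ or $h$. So $w\in A$. For $q\leqslant4$, Lemma~\ref{lcoset} forces $\Gb=U$. As $w$ is even, $q=4$. For $w=\pm1,\pm j^2,\pm h$ the group $Z_U(w)$ is strictly larger than $Z_A(w)$, which excludes rows 66, 71 and~75.

In row~61 we need $q\geqslant4$. If $q=4$, then $\Delta=\PP^1(\FF_4)$, so $\Gb=U$, $w\in E$ and $|G|\geqslant96$. Finally, let $q=2$. There is only one orbit of length $2$ in $\PP^1$, which excludes row~64. In rows 62 and~65 the subgroup of order $3$ in $\mathrm{PGL}_2(\FF_2)$ preserves $\Delta$. So $\Gb=U$ and $w$ is odd. But by (W1) the order of $Z_U(w)$ for odd $w$ is never $2$ or~$8$.
\end{proof}

\section{Proof of the main results}\label{sproof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
The groups which meet $3C$ are treated in Proposition~\ref{pfermat}. The other groups which meet $3A$, $5A$ or $8A$ are treated in Lemmas \ref{lrigid}, \ref{lreduce} and~\ref{lsubR}. The remaining groups are listed by Lemma~\ref{loddlist} for $p\ne2$, and by Lemmas \ref{lloc} and~\ref{lF4} together with \eqref{eqorbits} for $p=2$. Poonen~\cite{Po} proved that over every field there is a smooth cubic surface with $\Gb=1$, which gives row~48. The conditions in the other rows of Table~\ref{tab3} are established in Lemmas \ref{lS3}--\ref{loddtwo} and~\ref{ltwo}.
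\end{proof}

\begin{remark}\label{runique}
The groups of Theorem~\ref{tvik} are those in rows 1, 6, 23, 24, 33 and~38. Each of them determines the surface over $\Fs$. In rows 1, 23 and~38 we found that $\rho$ is trivial, and in row~33 that the twist of the Clebsch surface is trivial. In rows 6 and~24 we found that $\Gamma$ is conjugate under $\Gb$ to $\langle s_3\rangle$, so $\rho$ is determined by $\chi$. Thus Lemma~\ref{ltwist} also gives the uniqueness in Theorem~\ref{tvik}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cQ}]
We discard the rows which require $p>0$ or a root of unity not in $\mathbb{Q}$. Row~16 fails, since the quadratic subfield of a cyclic quartic field is real. What remains is rows 6--10, 17, 19, 20, 22, 33, 34, 48--53 and 55--60. Their conditions are met by composita of abelian fields and the splitting fields of $x^3-2$ and $x^3-x-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cact}]
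The listed groups occur by Theorem~\ref{tmain}. For row~16 note that if $\no$, then $\F\cdot\FF_{p^4}$ is a cyclic quartic extension containing $\omega$. We check that they contain all the other groups.

Rows 7--10, 17, 19, 20 and~22 lie in the group of row~6, which for $p=2$ lies in $Z_U(s_3)=\Sy_6$. For $p\neq2$ all of Table~\ref{tab1}, and also row~43 if $p\neq3$, lies in row~1. Rows 45--47 lie in row~44, which lies in row~43. Row~40 lies in row~39, and for $p=3$ rows 36--40, 43 and~54 lie in row~38. For $p\ne2$ the groups of Table~\ref{tab3} other than row~54 lie in $\Sy_4$ or $\Di_6$. These lie in $\Sy_5$ if $p\ne5$, and $\Di_6$ lies in the group of row~6 if $p\neq3$. The group $C_5$ lies in $\Sy_5$, or in $\Sy_6$ if $p=2$.

Let $p=2$. Rows 30 and~32 lie in $\Sy_6$, and all of Table~\ref{tab3} lies in $A$. Over $\FF_2$ only rows 48, 49, 63, 67--70, 72 and~78 of Table~\ref{tab3} occur. Row~78 lies in row~69. Row~72 lies in $Z_U(-j)$, which is row~29. The rest, apart from row~69 itself, commute with $s$, and so lie in $\Sy_6$.
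\end{proof}

\end{document}
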